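# Chaotic oscillations of a Bianchi type-I Universe filled with a massive spinor field with induced nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study interacting spinor, scalar and Bianchi type-I gravitational fields when the coupling $F(I,J)$ is a nonnegative homogeneous polynomial. The equations are integrable if the spinor is massless or $F$ does not involve the pseudoscalar. We prove that in all other cases they are chaotic, for $\Lambda=0$ and for every $\Lambda>0$ outside an explicit discrete set. Regular oscillating solutions realize every sequence of arbitrarily many symbols, and no further analytic first integral exists. For $F=P^n$ and $\Lambda$ zero or small and repulsive, any finite sequence of cycles can be joined at either end to a singularity or to isotropization.

## I. INTRODUCTION

An oscillating Universe is one way of avoiding the initial singularity. Since anisotropy grows during contraction, the Bianchi type-I (BI) space-time is the first test of such a model. A classical spinor field is a useful source for it, because its nonlinearity can stop the contraction.

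Saha [1] considered a spinor field whose nonlinearity is induced by a scalar field, through a function $F$ of $I=S^2$ and $J=P^2$. He reduced the equations to a quadrature for $F=F(I)$, and for $F=F(J)$ with zero spinor mass, and related the oscillations to the $\Lambda$-term. The same two cases were developed in [2]. The non-diagonal spinor stresses, omitted there, were examined in [3], again with zero mass. For a linear spinor field the general BI solution is due to Henneaux [4]; see also [5].

Cyclic and bouncing isotropic spinor models appear in [6–8], and the description of the spinor by a Bloch vector is used in [7]. Chaotic sequences of bounces were conjectured and studied numerically for a scalar field in a closed Universe [9]. To our knowledge, no chaos or non-integrability theorem is available for spatially flat spinor cosmologies, and the massive model with $J$-dependent coupling has remained unsolved.

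In this paper we keep both the mass and the pseudoscalar, impose all ten Einstein equations, and

⊙ determine, apart from a discrete set of $\Lambda\ge0$, exactly when the system is integrable;

⊙ construct regular oscillating solutions with arbitrarily prescribed sequences of cycles, with or without a $\Lambda$-term;

⊙ show that the beginning and the end of the evolution can be prescribed independently of the cycles.

The mechanism resembles the kicked top [10]. Near a bounce the Bloch vector is strongly twisted, and far from a bounce the mass rotates it. Our degree argument follows the ideas of the anti-integrable limit and of covering relations [11].

## II. FUNDAMENTAL EQUATIONS AND GENERAL SOLUTIONS

The spinor and scalar fields have the Lagrangian of [1],
$$
L=\tfrac i2\left[\bar\psi\gamma^\mu\nabla_\mu\psi-\nabla_\mu\bar\psi\gamma^\mu\psi\right]-mS+\tfrac12W\varphi_{,\alpha}\varphi^{,\alpha},\qquad W=1+\lambda F(I,J),
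\tag{2.1}
$$
where $S=\bar\psi\psi$ and $P=i\bar\psi\gamma^5\psi$. We add a comoving fluid with $p=\zeta\varepsilon$, $0\le\zeta\le1$. As in [1], $\Lambda>0$ is attractive and $\Lambda<0$ is repulsive.

Throughout, $\lambda>0$, and $F\not\equiv0$ is a homogeneous polynomial of degree $n/2\ge1$ with $F\ge0$ for $I,J\ge0$. This includes $S^n$, $P^n$ and $(S^2+P^2)^{n/2}$ for even $n$.

Take the general BI metric $ds^2=dt^2-|\mathsf e(t)\,d\mathbf r|^2$, with the frame parallel along the $t$-lines. Then $K=\dot{\mathsf e}\,\mathsf e^{-1}$ is symmetric. Put $\tau=\det\mathsf e$ and let $\sigma$ be the trace-free part of $K$. For fields depending only on $t$,
$$
\nabla_0\psi=\dot\psi,\qquad \nabla_a\psi=-\tfrac12K_{ab}\gamma^b\gamma^0\psi,\qquad \tau W\dot\varphi=C,\qquad \varepsilon=\varepsilon_0\tau^{-1-\zeta}.
$$

The matrices $\gamma^0,\ i\gamma^0\gamma^5,\ \gamma^5$ obey the Pauli algebra. With $V=\sqrt\tau\,\psi$, define
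$$
X=V^\dagger(\gamma^0,\,i\gamma^0\gamma^5,\,\gamma^5)V,\qquad H(\tau,X)=mX_1+\frac{C^2}{2\tau W},
$$
so that $S=X_1/\tau$ and $P=X_2/\tau$. The Dirac equation and its consequence for $X$ are
$$
i\dot V=(H_{X_1}\gamma^0+H_{X_2}\,i\gamma^0\gamma^5)V,\qquad \dot X=2\nabla_XH\times X.
\tag{2.2}
$$
Thus $C_0=|X|$ is constant; we assume $C_0>0$.

The spin $\Omega_{ab}=\frac{i\kappa}{8}V^\dagger[\gamma^a,\gamma^b]V$ is also constant, since $[\gamma^a,\gamma^b]$ commutes with the Pauli triple. Regard $V$ as a $2\times2$ matrix, with one index for the triple and one for the spin. Since $VV^\dagger$ and $V^\dagger V$ have equal eigenvalues, $\operatorname{tr}\Omega^2=-\kappa^2C_0^2/8$.

The frame components of the energy-momentum tensor are
$$
T_{00}=\rho=\frac H\tau+\varepsilon,\qquad T_{0a}=0,\qquad T_{ab}=\bar p\,\delta_{ab}+\frac{[\Omega,\sigma]_{ab}}{\kappa\tau},\qquad \bar p=p-H_\tau .
$$
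Here $T_{0a}=0$ because $\gamma^0\gamma^a$ anticommutes with $\gamma^0$ and $i\gamma^0\gamma^5$. The commutator term comes from $\{\gamma^a,\gamma^b\gamma^0\}=[\gamma^a,\gamma^b]\gamma^0$. The Einstein equations become
$$
\frac{\dot\tau^2}{\tau^2}=3\kappa\rho-3\Lambda+\tfrac32\operatorname{tr}\sigma^2,\qquad
\frac{\ddot\tau}\tau=\tfrac32\kappa(\rho-\bar p)-3\Lambda,\qquad
(\tau\sigma)^{\cdot}=[\Omega,\sigma].
\tag{2.3}
$$

The last equation is integrated as for a linear spinor field [4]. Let $\eta=\int dt/\tau$, and let $\Sigma$ be a constant symmetric trace-free matrix. Up to a linear change of $\mathbf r$,
$$
\tau\sigma=e^{\eta\Omega}\Sigma e^{-\eta\Omega},\qquad \mathsf e=\tau^{1/3}e^{\eta\Omega}e^{\eta M},\qquad M=\Sigma-\Omega .
\tag{2.4}
$$

Now set $\ell=\lambda^{1/n}$, $X=C_0x$, $\tau=\ell C_0u$ and $Q(x)=F(x_1^2,x_2^2)$, with $x$ on the unit sphere $\mathbb S^2$. What remains of (2.2) and (2.3) is
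$$
\dot u^2=f:=B\chi^2+\mu x_1u-3\Lambda u^2+E_\sigma+E_fu^{1-\zeta},\qquad \ddot u=\tfrac12\partial_uf,
\tag{2.5}
$$
$$
\dot x=2m\,e_1\times x+aY,
\tag{2.6}
$$
where
$$
\chi^2=\frac{u^n}{u^n+Q},\qquad Y=\frac{x\times\nabla Q}{Q},\qquad a=\frac{\nu BQu^{n-1}}{(u^n+Q)^2}=s\sqrt B\,\chi\,\partial_u\chi .
$$
The constants are
$$
B=\frac{3\kappa C^2}{2\ell^2C_0^2},\quad \mu=\frac{3\kappa m}\ell,\quad \nu=\frac{2\ell}{3\kappa},\quad s=\frac{2\nu\sqrt B}n,\quad E_\sigma=\frac{3\operatorname{tr}\Sigma^2}{2\ell^2C_0^2},\quad E_f=\frac{3\kappa\varepsilon_0}{(\ell C_0)^{1+\zeta}}.
$$

The product $aY$ is analytic on all of $\mathbb S^2$. The numbers $B,E_\sigma,E_f\ge0$ are constants of integration, not parameters of the Lagrangian. Once they are fixed, (2.5)–(2.6) define a flow on the three-dimensional *constraint surface* $\dot u^2=f$. Each orbit gives a solution of all the field equations.

Let $R_\beta$ denote rotation through $\beta$ about $e_1$. The rotation $R_\pi$ is a symmetry of the flow.

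We call a solution *regular* if $u$ stays in a compact subinterval of $(0,\infty)$ for all $t\in\mathbb R$. Then $K$ and $\dot K$ are bounded, and so are all polynomial invariants of the Riemann tensor.

If in addition $\det M=0$ and $\operatorname{tr}\Sigma^2<\kappa^2C_0^2/8$, then $M$ has eigenvalue $0$ and two nonzero imaginary eigenvalues. In that case $\mathsf e$ and $\mathsf e^{-1}$ are bounded. Conservation of spatial momenta bounds the derivative of $t$ along each geodesic, so the space-time is geodesically complete. An anisotropic example is $\Sigma=\operatorname{diag}(\sigma_0,-\sigma_0,0)$, with $\sigma_0$ small and the spin along the third axis.

A *bounce* is a zero of $\dot u$ with $\ddot u>0$. From (2.3),
$$
(\dot\tau/\tau)^{\cdot}=-\tfrac32\kappa(\rho+\bar p)-\tfrac32\operatorname{tr}\sigma^2 .
$$
So $\rho+\bar p<0$ at every bounce, whatever $\Lambda$ is. This standard identity excludes the regular oscillations obeying the dominant energy condition that were suggested in [1,2]. In our solutions $W\ge1$, so the scalar field is never a ghost, but $mS<0$ at the bounces.

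## III. ANALYSIS OF THE RESULTS

**Case (i): $m\,\partial F/\partial J\equiv0$.** If $m=0$, then $Q$ is conserved. If $F=F(I)$, then $x_1$ is conserved. In both situations (2.5) is a quadrature for $u$, and $x$ moves along a fixed curve at a known rate. This contains the solutions of [1,2] for these couplings.

**Case (ii): $m\,\partial F/\partial J\not\equiv0$.** The rest of the paper concerns this case.

**Theorem 1.** *Let $\Lambda_0=0$, or let $\Lambda_0>0$ with $4m/\sqrt{3\Lambda_0}\notin\mathbb Z$. For every $N\ge2$ there is $B_N$, and for every $B\ge B_N$ there is $\delta_B>0$, such that the following holds whenever $E_\sigma+E_f+|\Lambda-\Lambda_0|<\delta_B$.*

*There are disjoint compact sets $U_1,\dots,U_N\subset\mathbb S^2$ and a symmetry $Z\in\{1,R_\pi\}$ with these properties.*

*(a) For every sequence $(k_j)\in\{1,\dots,N\}^{\mathbb Z}$ there is a regular solution whose $j$-th bounce has $x\in Z^jU_{k_j}$. A periodic sequence is realized by a solution with periodic $u$ and $x$.*

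*(b) The map from one bounce to the next has a compact invariant set of topological entropy at least $\log N$. Every neighbourhood of this set contains a hyperbolic horseshoe.*

*(c) Every real-analytic first integral on a connected neighbourhood of these orbits in the constraint surface is constant.*

**Theorem 2.** *Let $F(0,1)>0$, as for $F=P^n$, and let $\Lambda_0=0$. The choices in Theorem 1 can be made so that the following also holds. Prescribe a finite word $k_1\dots k_p$, and for each direction of time one of two ends:*

*(S) $\tau\to0$ in finite time, and the scalar curvature diverges;*

*(I) (allowed when $\Lambda\le0$) after one more bounce, $\tau\to\infty$ and $\tau^{-2/3}\mathsf e^T\mathsf e$ converges, so that the Universe isotropizes.*

*Then a nonempty open set of initial data has bounces in $U_{k_1},\dots,U_{k_p}$, in this order, and has the prescribed ends.*

The rotation $x\mapsto(-x_1,-x_2,x_3)$ reverses the sign of $m$, so we take $m>0$. Unless stated otherwise, $E_\sigma=E_f=0$ and $\Lambda=\Lambda_0$. For $\Lambda_0>0$ we write $\omega=\sqrt{3\Lambda_0}$ and $\Theta=2\pi m/\omega$. The hypothesis of Theorem 1 then reads $\sin2\Theta\ne0$. All estimates refer to $B\to\infty$ and are uniform on the stated compact sets.

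### A. Choice of a level curve

Let $\Gamma$ be a component of a regular level set $Q=q_0>0$ on $\mathbb S^2$. A closed annulus $\mathcal A$ around $\Gamma$ has coordinates $q=Q$ and $\theta\in\mathbb R/2\pi\mathbb Z$ in which $Y=w(q)\partial_\theta$, with $w>0$. For $F=P^n$, for instance, $w=nq^{-1/n}$. Write $\gamma(\theta)$ for the points of $\Gamma$, and put
$$
c=2m(e_1\times x)\cdot\nabla Q=-2mx_3\,\partial_2Q=2mq\,w\,\partial_\theta x_1 .
$$
In $\mathcal A$, Eq. (2.6) gives
$$
\dot q=c,\qquad \dot\theta=a\,w(q)+O(1),\qquad \dot x_1=\frac{a\,c}{2mq}.
\tag{3.1}
$$

**Lemma 1.** *One can choose $\Gamma$ and $z\in\Gamma$ with $w'(q_0)\ne0$, $-1<z_1<0$ and $c(z)\ne0$, and with the following additional property.*

*If $\Lambda_0>0$, then for some $Z\in\{1,R_\pi\}$ the curve $ZR_\Theta\Gamma$ crosses $\Gamma$ transversally at $ZR_\Theta z$. Under the hypotheses of Theorem 2, $\Gamma$ also contains a point with $x_1>0$.*

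*Proof.* We first show that $w$ is not constant on any annulus. Suppose the period of $Y$ equals $T$ throughout an annulus. Let $\mathcal O$ be the component of $\{Q>0\}$ containing it. The field $Y$ is analytic and complete on $\mathcal O$, so its time-$T$ map is the identity there.

Any regular level curve in $\mathcal O$ therefore has least period $T/j$ for an integer $j$, and so do its neighbours. Analyticity makes the time-$T/j$ map the identity on $\mathcal O$, so $j=1$.

Since $Q(\pm e_3)=0$, the function $Q$ takes every value in $(0,q_0]$ on $\mathcal O$. The coarea formula gives $\operatorname{area}\mathcal O\ge T\int_0^{q_0}dq/q=\infty$, which is impossible.

Together with Sard's theorem, this has a useful consequence. On any arc along which $Q$ is positive and strictly monotone, the points whose level curve is regular and has $w'\neq0$ are dense.

For $\Lambda_0=0$, a generic point with $z_1<0$ now suffices, since $\partial_2Q\not\equiv0$. If $F(0,1)>0$, choose $\Gamma$ through a point with $x_1=0$ and $x_2x_3\ne0$. There $c\ne0$, so $\Gamma$ crosses the circle $x_1=0$, and we take $z$ nearby.

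For $\Lambda_0>0$, write $z=(\cos\alpha,\sin\alpha\cos\beta,\sin\alpha\sin\beta)$, with $\beta=-\Theta/2$ or $\beta=(\pi-\Theta)/2$. Then $R_\Theta z=\iota z$, where $\iota$ is one of the reflections $\iota_2,\iota_3$ that reverse $x_2,x_3$ respectively. Also $\sin\beta\cos\beta\ne0$.

By homogeneity, $Q$ is constant on such a meridian only if $F$ is a multiple of $(I+J/\cos^2\beta)^{n/2}$. The two values of $\cos^2\beta$ differ, so $Q$ is nonconstant on at least one of the two meridians. On that meridian choose $\alpha\in(\pi/2,\pi)$ so that $Q$, $Q_\alpha$ and $Q_\beta=c/2m$ are nonzero and $\Gamma$ is regular with $w'\ne0$.

At $\iota z$, the curves $R_\Theta\Gamma$ and $\iota\Gamma$ have conormals $(Q_\alpha,Q_\beta)$ and $(Q_\alpha,-Q_\beta)$. Hence they cross transversally.

It remains to identify $\iota\Gamma$. If $\Gamma$ meets $x_3=0$, it is invariant under $\iota_3$. Otherwise its projection to the $(x_1,x_2)$-plane is a closed curve transverse to all rays, by Euler's identity. It then meets $x_2=0$, and $\Gamma$ is invariant under $\iota_2$. Since $\iota_2\iota_3=R_\pi$, in either case $\iota\Gamma$ is $\Gamma$ or $R_\pi\Gamma$. ∎

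Shrink $\mathcal A$ so that $w'\ne0$ throughout it.

### B. Evolution near a bounce

Introduce the scales
$$
u_*=B^{-1/(n-1)}\ \ll\ u_1=B^{-1/n}\ \ll\ 1\ \ll\ u_2=B^{1/3}.
$$
For $x\in\mathcal A$ and bounded $v=u/u_*$,
$$
f=u_*\left(v^n/Q+\mu x_1v+o(1)\right),
\tag{3.2}
$$
and the expansion may be differentiated in $v$. For $x_1<0$ there is therefore a simple root $v=(\mu|x_1|Q)^{1/(n-1)}+o(1)$, which is a bounce.

We use two kinds of initial state at $t=0$. In each, $x(0)=x^0$ ranges over a compact subset of the interior of $\mathcal A$.

- A *bounce state* has $x_1^0<0$ and $u$ equal to this root.
- A *singular-side state* has $x_1^0>0$, $u=u_*$ and $\dot u>0$.

**Lemma 2.** *From either kind of state, $u$ increases to $u_2$ in a time $t_2=o(1)$, during which $q$ changes by $o(1)$. Let $t_1$ be the time at which $u=u_1$, and let $q^+$ be the value of $q$ at $u=1$. Let $\Phi^+=\theta(t_2)$, lifted continuously from a bounded initial value. Then*
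$$
\Phi^+=s\,w(q^+)+O(1),\qquad q^+=q(0)+t_1\big(c(x^0)+o(1)\big),\qquad \sqrt B\,t_1\to\infty .
\tag{3.3}
$$

*Proof. Step 1: the time.* For bounded $v$ we have $\dot x=O(1)$. In the time variable $t/u_*^{1/2}$, the equations therefore converge to $v''=\frac12(nv^{n-1}/Q+\mu x_1)$ with $x$ frozen. For both kinds of state, $v''$ is positive initially and increases with $v$. So for any fixed large $A$, the solution reaches $u=Au_*$ monotonically, at a time $t_0\asymp u_*^{1/2}$.

For $Au_*\le u\le u_2$ and $x\in\mathcal A$, write $f=B\chi^2(1+\Delta)$. Then
$$
|\Delta|\lesssim(u_*/u)^{n-1}\quad(u\le1),\qquad |\Delta|\lesssim u^2/B\quad(u\ge1).
$$
Fix $A$ so that $|\Delta|\le\frac12$. It follows that
$$
dt/du\asymp B^{-1/2}\max(u^{-n/2},1).
\tag{3.4}
$$
Integration gives $t_2=O(u_*^{1/2}+B^{-1/6})=o(1)$. Since $\dot q$ is bounded, $x$ stays in $\mathcal A$.

If $n>2$, then $t_1\ge t_0\asymp B^{-1/(2n-2)}$. If $n=2$, then (3.4) gives $t_1\gtrsim B^{-1/2}\log B$. In both cases
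$$
t_1/u_1\to\infty,
\tag{3.5}
$$
and therefore $\sqrt B\,t_1\to\infty$.

*Step 2: the angle.* By (3.1),
$$
\Phi^+=O(1)+s\int_{Au_*}^{u_2}w(q)\,\partial_u\chi(u,q)\,(1+\Delta)^{-1/2}\,du .
$$
Both $w\,\partial_u\chi$ and its $q$-derivative are $O(\min(u^{n/2-1},u^{-n-1}))$. The bounds on $\Delta$ and (3.4) show that omitting $\Delta$ costs $O(t_2)$.

Next, $|q(u)-q^+|\lesssim|t(u)-t(1)|$. So replacing $q$ by $q^+$ costs at most a constant times
$$
\int_0^\infty\min(u^{n/2-1},u^{-n-1})\left|\int_1^u\max(v^{-n/2},1)\,dv\right|du<\infty .
$$
The remaining integral equals $w(q^+)\,[1+O(u_*^{n/2}+u_2^{-n})]$. Since $s(u_*^{n/2}+u_2^{-n})\to0$, the first formula in (3.3) follows.

*Step 3: the drift of $q$.* For $t\le t_1$,
$$
|x(t)-x^0|\lesssim t+\int_0^ta\,dt'\lesssim t+\sqrt B\,u^{n/2},
$$
and the last term is needed only for $t\ge t_0$. Integrating $\dot q=c(x)$ and using (3.4), we find
$$
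q(t_1)-q(0)=t_1c(x^0)+O(t_1^2+u_1).
$$

For $u_1\le u\le1$, Eq. (3.1) gives $\dot q=2mg\,\dot x_1$, with
$$
g=\frac qa=\frac{(u^n+q)^2}{\nu Bu^{n-1}}.
$$
On this interval $|g|+|\partial_qg|\lesssim u_1$ and $\int|\partial_ug|\,du\lesssim u_1$. Since $|x_1|\le1$, integration by parts yields $q^+-q(t_1)=O(u_1)$. Combining the two estimates with (3.5) completes the proof. ∎

Put $y^+=x(t_2)$. Reversing time only changes the sign of the right-hand side of (2.6). So the backward evolution of a bounce state gives $y^-$, $q^-$, $\Phi^-$ and a duration $t_1^->0$, with
$$
\Phi^-=-s\,w(q^-)+O(1),\qquad q^-=q(0)-t_1^-\big(c(x^0)+o(1)\big).
\tag{3.6}
$$

The function $x_1$ is analytic and nonconstant on $\Gamma$, and its minimum is negative. Let the minimum occur at $\theta_*$. Choose a small rectangle
$$
D=\{|q-q_0|\le\delta_1,\ |\theta-\theta_*|\le\delta_2\}
$$
on which $x_1<0$, and such that $c$ has opposite nonzero signs on the two sides $\theta=\theta_*\pm\delta_2$. We identify $D$ with its set of bounce states and write $w_0=w(q_0)$.

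**Lemma 3.** *Fix $d>0$, and let $B$ be large. The map $\Psi=(\Phi^+,\Phi^-):D\to\mathbb R^2$ has degree $\pm1$ over every point within distance $d$ of $(sw_0,-sw_0)$, and $\Psi(\partial D)$ avoids these points. On their preimage, $y^\pm=\gamma(\Phi^\pm)+o(1)$.*

*Proof.* By (3.3) and (3.6),
$$
\tfrac12(\Phi^+-\Phi^-)-sw_0=s\,\big(w(q)-w_0+o(1)\big),
$$
$$
\Phi^++\Phi^-=s\,w'(\tilde q)\,(t_1+t_1^-)\big(c+o(1)\big)+O(1),
$$
where $\tilde q$ lies between $q^-$ and $q^+$. The first expression tends to infinity, with opposite signs, on the two sides $q=q_0\pm\delta_1$. The second does the same on the two sides $\theta=\theta_*\pm\delta_2$, because $st_1\to\infty$. A straight-line homotopy to a linear map gives the degree.

On the preimage, $w(q^\pm)=w_0+O(1/s)$. Hence $q(y^\pm)=q_0+o(1)$. ∎

### C. Evolution at large volume

**Lemma 4.** *Consider a solution with $u=u_2$, $\dot u>0$ and $x=y$. Let $G$ be the value of $x$ at the next zero of $\dot u$.*

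*(a) If $\Lambda_0>0$, then $G=R_{\Theta/2}\,y+o(1)$.*

*(b) If $\Lambda_0=0$ and $y_1$ lies in a compact subset of $(-1,0)$, then $G_1=y_1+o(1)$. The azimuth $\beta$ about $e_1$ increases by $(4m\sqrt B/\mu)\,(|y_1|^{-1}+o(1))$.*

*In (a) and (b) the zero exists and is a nondegenerate maximum of $u$. It is the only root of $f(\cdot,G)$ in $u\ge u_2$.*

*(c) If $y_1$ is positive and bounded away from zero, $\Lambda\le0$ and $E_\sigma,E_f\ge0$, then $u\to\infty$ and $\tau^{-2/3}\mathsf e^T\mathsf e$ converges.*

*Proof.* Measure time from the given state, and put $b=Bu^{-n-1}$. For $u\ge u_2$, uniformly on $\mathbb S^2$,
$$
f=B(1+o(1))+\mu x_1u-3\Lambda_0u^2,
$$
$$
\ddot u=\tfrac12\mu x_1-3\Lambda_0u+O(b),\qquad \dot x=2m\,e_1\times x+O(b).
$$
On any initial stretch where $f\ge B/2$,
$$
\int b\,dt\lesssim\sqrt B\,u_2^{-n}=o(1).
\tag{3.7}
$$

(a) Follow the solution until $\dot u=0$ or $t=\pi/\omega$, whichever comes first. We have $f\ge B/2$ while $u\le\sqrt B/2\omega$, and $b=o(1)$ afterwards. So $\int b\,dt=o(1)$, and $u/\sqrt B$ converges in $C^1$ to $\omega^{-1}\sin\omega t$. The zero thus occurs at $t=\pi/2\omega+o(1)$. Meanwhile $x=R_{2mt}\,y+o(1)$.

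(b) Follow the solution until $\dot u=0$ or $t=3\sqrt B/\mu|y_1|$. Now $f\ge B/2$ while $u\le B/4\mu$, and $b=O(B^{-n})$ afterwards. Again $\int b\,dt=o(1)$. Hence $x=R_{2mt}\,y+o(1)$ and
$$
\dot u=\sqrt B\,(1+o(1))+\tfrac12\mu\,(y_1+o(1))\,t .
$$
The zero occurs at $t=2\sqrt B\,(1+o(1))/\mu|y_1|$.

In (a) and (b), every root of $f(\cdot,G)$ in $u\ge u_2$ lies beyond the stated threshold, where $\partial_uf<0$. This gives nondegeneracy and uniqueness.

(c) While $x_1\ge y_1/2$, we have $f\ge B/2+\mu y_1u/2$. By (3.7), $x_1$ then changes by only $o(1)$, so the inequality persists. Also $f=O(u^2)$ as $u\to\infty$, so the solution is global. We obtain $u\gtrsim t^2$. Thus $\eta$ converges, and (2.4) gives the claim. ∎

The same statements hold backward in time, with the rotations reversed. We write $G_\pm(x)$ for the values of the Bloch vector at the maxima following and preceding the bounce $x$.

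### D. Proof of Theorem 1

*The sets $U_k$.* Put $z=\gamma(\theta_+)$. If $\Lambda_0>0$, define $\theta_-$ by $\gamma(\theta_-)=ZR_\Theta z$. If $\Lambda_0=0$, put $\theta_-=\theta_+$ and $Z=1$. Let $l$ be an integer nearest to $sw_0/2\pi$. For $k=1,\dots,N$, define on $D$
$$
\xi_k^+=\Phi^+-\theta_+-2\pi(l+k),\qquad \xi^-=\Phi^--\theta_-+2\pi l,
$$
$$
U_k=\{|\xi_k^+|\le\delta,\ |\xi^-|\le\delta\}.
$$
Here $\delta<\pi$ is small and independent of $B$. The symbol $k$ counts extra revolutions of the Bloch vector after the bounce.

Let $U_k^\circ$ be the set defined by the strict inequalities. By Lemma 3, the $U_k$ are disjoint compact subsets of the interior of $D$. The map $(\xi_k^+,\xi^-)$ has degree $\pm1$ over $0$ on $U_k^\circ$.

*Matching two cycles.* By Lemma 4, the bounce $x$ is followed by the bounce $Zx'$ whenever $ZG_+(x)=G_-(x')$. For $x\in U_k$ and $x'\in U_{k'}$ we express this condition through an equation $\mathcal M(x,x')=0$. Write $\xi=\xi_k^+(x)$ and $\xi'=\xi^-(x')$.

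If $\Lambda_0>0$, let $\mathcal M=ZG_+(x)-G_-(x')$, computed in a chart around $ZR_{\Theta/2}z$. Lemmas 3 and 4 give $\mathcal M=\mathcal M_0(\xi,\xi')+o(1)$, with
$$
\mathcal M_0=ZR_{\Theta/2}\,\gamma(\theta_++\xi)-R_{-\Theta/2}\,\gamma(\theta_-+\xi').
$$
The origin is a nondegenerate zero of $\mathcal M_0$, by Lemma 1.

If $\Lambda_0=0$, let $\beta^\pm$ be the azimuths of $G_\pm$, lifted continuously from a fixed branch near $z$. Choose an integer $l'$ with $2\pi l'=8m\sqrt B/(\mu|z_1|)+O(1)$, and put
$$
\mathcal M=\Big(G_{+,1}(x)-G_{-,1}(x'),\ \frac{\mu}{4m\sqrt B}\big[\beta^+(x)-\beta^-(x')-2\pi l'\big]\Big).
$$
With $j(\xi)=\gamma_1(\theta_++\xi)$, we obtain $\mathcal M=\mathcal M_0+o(1)$, where now
$$
\mathcal M_0=\Big(j(\xi)-j(\xi'),\ \frac1{|j(\xi)|}+\frac1{|j(\xi')|}-\frac2{|z_1|}\Big).
$$
The origin is again a nondegenerate zero, since $c(z)\ne0$ implies $j'(0)\neq0$.

In either case let $\mathcal L=d\mathcal M_0(0)$, an invertible matrix. Choose first $\delta$ small and then $B$ large. We obtain
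$$
|\mathcal M(x,x')-\mathcal L(\xi,\xi')|<|\mathcal L(\xi,\xi')|\qquad\text{whenever }\max(|\xi|,|\xi'|)=\delta .
\tag{3.8}
$$

*Adding shear, fluid and a change of $\Lambda$.* Fix $B$, and keep the sets $U_k$ and the functions $\xi_k^+,\xi^-$ just defined. The bounces and maxima are simple roots of $f$, and the orbit segments joining them form a compact family in $u>0$. So these roots, the maps $G_\pm$ and $\mathcal M$ depend continuously on $(E_\sigma,E_f,\Lambda)$. The strict inequality (3.8) holds on a compact set. It therefore persists for $E_\sigma+E_f+|\Lambda-\Lambda_0|<\delta_B$, with some $\delta_B>0$.

*Proof of (a).* Take a sequence of period $p$. On $\prod_{j\in\mathbb Z/p}U^\circ_{k_j}$, consider the map
$$
(x^j)_j\longmapsto\big(\mathcal M(x^j,x^{j+1})\big)_j\in\mathbb R^{2p}.
$$
At each boundary point, at least one pair $(\xi^+_{k_j}(x^j),\xi^-(x^{j+1}))$ lies on the boundary of the square of half-width $\delta$. By (3.8), the straight-line homotopy replacing each $\mathcal M$ by $\mathcal L$ has no zero on the boundary.

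The resulting map is the product of the maps $(\xi^+_{k_j},\xi^-)$, followed by a linear isomorphism. Its degree is $\pm1$. Hence the original map has a zero, and the points $Z^jx^j$ are successive bounces of a periodic solution.

An arbitrary sequence is a limit of periodic ones, and compactness with a diagonal argument realizes it. The orbit segments form a compact family, and their durations are bounded below. So all these solutions are regular.

*Proof of (b).* Let $\mathcal K\subset\bigcup_kU_k$ be the set of points belonging to two-sided sequences with $\mathcal M(x^j,x^{j+1})=0$ for all $j$. It is compact and invariant under $\mathcal T=G_-^{-1}ZG_+$. The itinerary map sends it continuously onto the full $N$-shift, so $\mathcal T|_{\mathcal K}$ has entropy at least $\log N$. The actual bounce map preserves $\mathcal K\cup Z\mathcal K$, and its square is $\mathcal T^2$ on $\mathcal K$. It therefore obeys the same entropy bound.

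We use Katok's theorem [12] in the following form. If a $C^2$ diffeomorphism of a compact surface has an ergodic measure of positive entropy, then every neighbourhood of the support of that measure contains a hyperbolic horseshoe.

To apply it, factor $G_\pm$ into two Poincaré maps. The first is $x\mapsto y^\pm$, defined on $D$. The second is the map of Lemma 4, defined on a disc around $\gamma(\theta_\pm)$. Each is a smooth embedding of a closed disc in $\mathbb S^2$, so it extends to a diffeomorphism of $\mathbb S^2$ [13]. Thus $\mathcal T$ agrees near $\mathcal K$ with a diffeomorphism of the sphere. The variational principle supplies an ergodic measure of positive entropy on $\mathcal K$, and (b) follows.

*Proof of (c).* We use the standard argument of [14]. A first integral is constant on a transitive horseshoe of $\mathcal T^2$ and on its local stable curves. These curves cut every short transversal near the horseshoe in a Cantor set. An analytic first integral is therefore constant on an open part of the bounce section. It is then constant on an open part of the constraint surface, and hence on its whole connected domain. ∎

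### E. Proof of Theorem 2

By Lemma 1 there is $\theta_e$ with $\gamma_1(\theta_e)>0$. We describe the two possible ends; those for the opposite direction of time are obtained by time reversal.

*A singular past.* Take the arc of singular-side states $\theta=\theta_e$, $|q-q_0|\le\delta_1$, with $\delta_1$ small. Follow one of them backward in time, for any $E_\sigma,E_f\ge0$ and small $|\Lambda|$.

As long as $x$ stays near its initial value and $u\le u_*$, we have $f\gtrsim u$ and $\dot x=O(1)$. So $u$ reaches $0$ within a time $O(u_*^{1/2})$, and $x$ does stay near its initial value.

The trace of the energy-momentum tensor is $mS+(1-3\zeta)\varepsilon+O(1)$, with $mS\asymp1/u$ positive. If the fluid term is negative, then $\zeta>1/3$ and that term dominates. So the scalar curvature diverges in all cases.

Forward in time, (3.3) shows that $\Phi^+$ sweeps an interval around $sw_0$ that extends a distance of order $\sqrt B$ on each side. Choose a subarc on which $\xi_1^+$ passes from $-\delta$ to $\delta$ without leaving $[-\delta,\delta]$. On this subarc $\xi_1^+$ has degree $\pm1$, and $y^+=\gamma(\theta_++\xi_1^+)+o(1)$. Hence (3.8) holds for matching the subarc to the first bounce of the word.

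*An isotropic future.* Put $\xi^e=\Phi^+-\theta_e-2\pi l$. Add one more bounce, in the set $\{|\xi^e|\le\delta,\ |\xi^-|\le\delta\}\subset D$, and impose the extra equation $\xi^e=0$. By Lemma 3, $(\xi^e,\xi^-)$ has degree $\pm1$ on this set. When $\xi^e=0$ we have $y^+=\gamma(\theta_e)+o(1)$, so Lemma 4(c) applies.

For any word and any two ends, the matching equations and the extra equations form a square system. Each $\xi$-variable occurs in exactly one block of its linear model. The homotopy of Sec. III D again gives degree $\pm1$, so a solution exists. Only finitely many types of block occur, so $B_N$ and $\delta_B$ can be chosen independently of the word.

Finally, passing through the sets $U_k^\circ$ is an open condition on the initial data. So is reaching $u=u_*$ or $u=u_2$ transversally with $x$ near $\gamma(\theta_e)$. ∎

## IV. CONCLUSION

The restriction to zero mass, made in earlier work on pseudoscalar couplings, removes an essential part of the dynamics. For the couplings considered here, and for $\Lambda=0$ or non-resonant $\Lambda>0$, the system has an additional analytic first integral for all values of the integration constants exactly when $m\,\partial F/\partial J\equiv0$. Otherwise it has regular oscillations whose entropy per cycle is arbitrarily large. This holds for every positive coupling constant, however small.

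The chaotic solutions include anisotropic, geodesically complete ones. They need no $\Lambda$-term and survive a small repulsive one. When $F(0,1)>0$ and $\Lambda\le0$ is small, no finite record of the symbols decides between a future singularity and isotropization.

The results concern homogeneous classical fields, with large scalar momentum and small shear and fluid density. We have not settled the resonant values $4m/\sqrt{3\Lambda}\in\mathbb Z$, the case of a large repulsive $\Lambda$, or stability under inhomogeneous perturbations.
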